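\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\kk}{\Bbbk}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\tn}{\otimes}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\add}{\mathsf{add}}
\newcommand{\Mod}[1]{\mathsf{mod}(#1)}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\ket}[1]{|#1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Representability of Quantum Polynomial Functors\\ at Roots of Unity}
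\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, over every field and for every $q$, when the representability theorem of Hong and Yacobi extends to the categories $\PP^d_{q,e}$ of Buciumas and Ko, in which quantum polynomial functors can be composed. If $\ell$ is the order of $q^2$, then it extends exactly when $d\leq 2$, or $q^2=1$, or $e<2\ell$. In every other case the category has infinitely many simple objects and no generator.
\end{abstract}

\section{Introduction}

Let $\kk$ be a field, let $q\in\kk^\times$, and let $\ell\in\{1,2,\dots,\infty\}$ be the multiplicative order of $q^2$. Fix integers $d,e\geq1$. An $e$-Hecke pair is a finite dimensional module $M$ over a $q$-Schur algebra $S_q(n,e)$, for some $n$, together with its R-matrix. The R-matrix makes $M^{\tn d}$ a representation of the braid group $\cB_d$. We regard the $e$-Hecke pairs as a category with morphism spaces
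$$
\Hom_{\cB_d}(M^{\tn d},N^{\tn d}),
$$
and write $\PP^d_{q,e}$ for the category of linear functors from it to finite dimensional vector spaces.

Hong and Yacobi \cite{HY} introduced the category $\PP_q^d$ of such functors on the vector representations $V_n$, which are $1$-Hecke pairs. Their main theorem, a quantum analogue of a theorem of Friedlander and Suslin \cite{FS}, says that the functor represented by $V_m$ is a projective generator when $m\geq d$. Hence $\PP^d_q$ is the module category of a $q$-Schur algebra. Objects of $\PP_q^d$ cannot be composed, and Hong and Yacobi proposed to remedy this by enlarging the source category. Buciumas and Ko \cite{BK} did so by introducing the categories $\PP^d_{q,e}$, for which there is a composition $\PP^{d'}_{q,de}\times\PP^d_{q,e}\to\PP^{d'd}_{q,e}$.

Our goal is to find the exact range in which the representability theorem survives this enlargement. Theorem \ref{thm:main} states that $\PP^d_{q,e}$ has a representable projective generator, and so is the module category of a generalized Schur algebra, if and only if
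\begin{equation}\label{eq:range}
d\leq 2,\qquad\text{or}\qquad q^2=1,\qquad\text{or}\qquad e<2\ell .
\end{equation}
Outside this range there are infinitely many simple objects, and there is no generator of any kind. For $e<2\ell$ the generator is explicit (Proposition \ref{prop:positive}).

We remark that the strongest earlier result we know of is due to Buciumas and Ko \cite[Theorems 6.13 and 6.15]{BK}. They construct a projective generator when $q$ is generic, using the semisimplicity of $S_q(n,e)$, and for all $q$ when $e=1$. They also note that the cases $d=1$ and $q=1$ are classical, and they single out roots of unity as the harder case. Our theorem settles that case, in every characteristic. We also show that their bound on the rank of the generator is optimal (Proposition \ref{prop:sharp}), and we solve the same problem for their second family of categories $\PP^{\circ,d}_{q,e}$ (Corollary \ref{cor:circ}).

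The sufficiency of (\ref{eq:range}) is proved in Section \ref{sec:gen}. It follows rather quickly from the theorem of Hong and Yacobi and from Erdmann and Nakano's classification of $q$-Schur algebras of finite representation type \cite{EN}. Most of our work goes into necessity. Infinite representation type of $S_q(n,e)$ is not enough for this, because the braid group can forget most of a module, as it does when $d=2$ or $q=1$.

In Section \ref{sec:double} we show that the double braiding with $V_n^*$ recovers the right adjoint of $-\tn V_n$ on polynomial representations (Proposition \ref{prop:derivative}). As a result, three strands suffice to see the action of two Jucys--Murphy operators on $\Hom(P\tn V_n\tn V_n,M)$, for $P$ projective. In Section \ref{sec:triangles} we obtain one-parameter families of such actions from certain configurations of three partitions, which we call triangles, and we construct a triangle for every $e\geq2\ell$. Section \ref{sec:range} contains the main theorem and its consequences for quantum plethysm.

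Several of our tools are borrowed. The passage from functors to indecomposable modules is Auslander's \cite{Au}. Double braidings are used as Jucys--Murphy operators by Orellana and Ram \cite{OR}, and the resulting action on Fock space is the quantum version of the one in \cite{HTY}. Ariki, Lyle and Speyer \cite{ALS} combine Fock space computations with row removal to find small configurations of partitions, for a different finiteness problem.

\section{Main definitions}\label{sec:def}

Modules and comodules over a field are always finite dimensional. We write $\add(Z)$ for the class of summands of finite direct sums of copies of $Z$. A family of modules is \textbf{additively finite} if it lies in $\add(Z)$ for a single module $Z$. By the Krull--Schmidt theorem, this means that its members have only finitely many indecomposable summands up to isomorphism. Additive functors preserve this property.

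\subsection{The quantum general linear group}

We recall some standard facts from \cite{PW,T}, in the conventions of \cite{HY}. Let $V=V_n$ have basis $b_1,\dots,b_n$, and set
\begin{equation}\label{eq:R}
R(b_i\tn b_j)=\begin{cases}
b_j\tn b_i & i<j,\\
q\,b_i\tn b_i & i=j,\\
b_j\tn b_i+(q-q^{-1})\,b_i\tn b_j & i>j.
\end{cases}
\end{equation}
Then $R-R^{-1}=q-q^{-1}$, so the Hecke algebra $\cH_r$ acts on $V^{\tn r}$. Its commutant is the $q$-Schur algebra $S_q(n,r)$.

The comodules of $\sO_q({\rm GL}_n)$ form a rigid braided category, with braiding $R_{M,N}$ and $R_{V,V}=R$. A comodule is \textbf{polynomial} if its coefficients lie in the bialgebra of quantum matrices. Polynomial comodules are closed under sums, subquotients and tensor products. Those of degree $r$ are the $S_q(n,r)$-modules, and each of them is a subquotient of a sum of copies of $V^{\tn r}$. The quantum determinant spans a one-dimensional comodule $D$, and $V^*\tn D\cong\bigwedge_q^{n-1}(n)$.

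Every comodule is the sum of its weight spaces $M_\alpha$, $\alpha\in\bZ^n$, and $\dim M_\alpha$ is invariant under permuting the entries of $\alpha$. We write $\epsilon_i$ for the weight of $b_i$. For $x\in M_\alpha$ and $y\in N_\beta$ we have
\begin{equation}\label{eq:triangular}
R_{M,N}(x\tn y)\in q^{(\alpha,\beta)}\,y\tn x+\sum_{\eta}N_{\beta-\eta}\tn M_{\alpha+\eta},
\end{equation}
where $\eta$ runs over the nonzero sums of roots $\epsilon_i-\epsilon_j$ with $i<j$. If $q^2=1$, only the first term is present. These statements are visible in (\ref{eq:R}), and they pass to tensor products, sums, subquotients and twists by $D^{-1}$.

The \textbf{double braiding} is the natural automorphism
$$
X_{M,N}=R_{N,M}R_{M,N}:M\tn N\to M\tn N.
$$
The square of the antipode of $\sO_q({\rm GL}_n)$ is conjugation by a character, so the category is pivotal. It therefore has a twist \cite[\S8.10]{EGNO}, that is, a natural automorphism $\theta$ of the identity functor such that
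\begin{equation}\label{eq:twist}
\theta_{M\tn N}=X_{M,N}(\theta_M\tn\theta_N).
\end{equation}

\subsection{Functors on Yang--Baxter spaces}

Let $\cC$ be a class of finite dimensional vector spaces, each equipped with an invertible Yang--Baxter operator. We make $\cC$ a category with morphism spaces $\Hom_{\cB_d}(M^{\tn d},N^{\tn d})$. Let $\PP^d(\cC)$ be the category of linear functors from it to finite dimensional vector spaces. Three classes are of interest:
\begin{enumerate}
\item the spaces $V_n$, which give the category $\PP^d_q$ of \cite{HY};
\item the \textbf{$e$-Hecke pairs} $(M,R_{M,M})$, where $M$ is an $S_q(n,e)$-module for some $n$, which give the category $\PP^d_{q,e}$ of \cite{BK};
\item the $e$-Hecke pairs which are subquotients of some $V_n^{\tn e}$, which give the category $\PP^{\circ,d}_{q,e}$ of \cite{BK}.
\end{enumerate}
In particular $\PP^{\circ,d}_{q,1}=\PP^d_q$. Let $\Gamma_q^{r,m}\in\PP_q^r$ be the functor represented by $V_m$, and let $\Gamma_q^\gamma=\Gamma_q^{\gamma_1}\tn\cdots\tn\Gamma_q^{\gamma_n}$ be a tensor product of quantum divided powers.

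\begin{theorem}[{\cite[Theorem 4.7, Corollary 4.10, Theorem 5.2]{HY}}]\label{thm:HY}
If $m\geq r$, then $\Gamma_q^{r,m}$ is a projective generator of $\PP_q^r$, and $F\mapsto F(m)$ is an equivalence $\PP^r_q\cong\Mod{S_q(m,r)}$. The functor $\Gamma_q^\gamma$ represents the weight space $F\mapsto F(n)_\gamma$. The maps $R_{F(n),G(n)}$ define a braiding on $\bigoplus_r\PP_q^r$.
\end{theorem}

Note that the $e$-Hecke pairs are exactly the values $F(n)$ of the functors $F\in\PP_q^e$. Indeed, $M$ is the value at $n$ of $\Gamma_q^{e,n}\tn_{S_q(n,e)}M$.

Let $\cI^d(\cC)$ be the set of isomorphism classes of indecomposable summands of the $\cB_d$-modules $M^{\tn d}$, $M\in\cC$. For the class of all $e$-Hecke pairs we denote it by $\cI^d_{q,e}$. A functor in $\PP^d(\cC)$ extends, uniquely up to isomorphism, to the category $\mathcal{A}$ of finite direct sums of members of $\cI^d(\cC)$. We identify it with this extension. For $Z\in\mathcal{A}$ the functor $\Gamma^Z=\Hom_{\cB_d}(Z,-)$ is projective, by Yoneda's lemma. The next lemma is standard (cf.\ \cite{Au}).

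\begin{lemma}\label{lem:Auslander}
\begin{enumerate}
\item For $Z\in\cI^d(\cC)$ the functor $\Gamma^Z$ has a largest proper subfunctor. The corresponding quotients $S_Z$ are the simple objects of $\PP^d(\cC)$, each occurring once. Moreover, $S_Z(Z')\neq0$ if and only if $Z$ is a summand of $Z'$.
\item If every member of $\cI^d(\cC)$ is a summand of $Z\in\mathcal{A}$, then $\Gamma^Z$ is a projective generator, and evaluation at $Z$ is an equivalence $\PP^d(\cC)\cong\Mod{\End_{\cB_d}(Z)}$.
\end{enumerate}
In particular, $\PP^d(\cC)$ is equivalent to the module category of a finite dimensional algebra if and only if $\cI^d(\cC)$ is finite.
\end{lemma}

\begin{proof}
A subfunctor of $\Gamma^Z$ is proper if and only if it contains no split injection. If $Z$ is indecomposable then its endomorphism ring is local, so the maps out of $Z$ which are not split injections form a subfunctor. This gives $S_Z$ and the criterion for $S_Z(Z')\neq 0$. Any simple functor is nonzero on some indecomposable $Z$, and is then a quotient of $\Gamma^Z$. This proves (1). In (2) we have $\mathcal{A}=\add(Z)$, so a linear functor on $\mathcal{A}$ amounts to a module over $\End_{\cB_d}(Z)$.
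\end{proof}

\section{Construction of generators}\label{sec:gen}

\begin{lemma}\label{lem:stable}
Let $F\in\PP_q^e$ and let $M$ be an $e$-Hecke pair.
\begin{enumerate}
\item If $m\geq de$, then $F(n)^{\tn d}\in\add(F(m)^{\tn d})$ as $\cB_d$-modules, for all $n$.
\item For all $s$ we have $(M^{\oplus s})^{\tn d}\in\add\big((M^{\oplus d})^{\tn d}\big)$ as $\cB_d$-modules.
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem \ref{thm:HY} the group $\cB_d$ acts on the object $F^{\tn d}$ of $\PP_q^{de}$, and the projective object $\Gamma_q^{de,n}$ lies in $\add(\Gamma_q^{de,m})$. Applying $\Hom(-,F^{\tn d})$ gives (1).

For (2), note that $(M^{\oplus s})^{\tn d}\cong M^{\tn d}\tn(\kk^s)^{\tn d}$, where $\cB_d$ acts diagonally and permutes the factors $\kk^s$. The $\fS_d$-module $(\kk^s)^{\tn d}$ is a sum of Young permutation modules, and each of these is a summand of $(\kk^d)^{\tn d}$.
\end{proof}

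\begin{proposition}\label{prop:positive}
If (\ref{eq:range}) holds, then $\cI^d_{q,e}$ is finite. If $e<2\ell$, then $\PP_q^e$ has finitely many indecomposable objects. In that case, if $G$ is their direct sum and $m\geq de$, then every member of $\cI^d_{q,e}$ is a summand of $W^{\tn d}$, where $W=G(m)^{\oplus d}$.
\end{proposition}

\begin{proof}
Suppose first that $e<2\ell$. If $\ell=\infty$ or $e=1$, then $S_q(n,e)$ is semisimple. Otherwise $2\leq\ell<\infty$, and Erdmann and Nakano \cite{EN} prove that for $n\geq3$ and $e<2\ell$ the algebra $S_q(n,e)$ has finite representation type over $\bar\kk$.

This property descends to $\kk$. Indeed, let $M,N$ be non-isomorphic indecomposable modules. The composites $M\to N\to M$ span a nilpotent ideal of $\End(M)$, and this remains so after extending scalars. Hence $M\tn\bar\kk$ and $N\tn\bar\kk$ have no common nonzero summand.

By Theorem \ref{thm:HY} the object $G$ therefore exists. Every $e$-Hecke pair is a summand of some $G(n)^{\oplus s}$, and Lemma \ref{lem:stable} gives the claim about $W$.

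Suppose next that $q^2=1$. By (\ref{eq:triangular}), the group $\cB_d$ acts on $M^{\tn d}$ through $\fS_d$, and it permutes a basis of tensor products of weight vectors up to sign. So $M^{\tn d}$ is a sum of modules induced from $\{\pm1\}$-valued characters of subgroups of $\fS_d$. There are finitely many such modules.

The case $d=1$ is trivial, so let $d=2$. The operator $X_{V^{\tn e},V^{\tn e}}$ is given by an element of $\cH_{2e}$ which does not depend on $n$. Let $p$ be the minimal polynomial of this element. Any $e$-Hecke pair $M$ is a subquotient of a sum of copies of $V^{\tn e}$, so $p(X_{M,M})=0$ by naturality. Thus $M^{\tn2}$ is a module over $\kk[T]/(p(T^2))$, where $T$ generates $\cB_2$. This algebra has finitely many indecomposable modules.
\end{proof}

When $S_q(n,e)$ is semisimple one may replace $G$ by $\bigotimes^e$. This gives $W=(V_m^{\tn e})^{\oplus d}$ with $m\geq de$, which is the generator of \cite[Theorem 6.13]{BK}. The bound on $m$ cannot be lowered in general.

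\begin{proposition}\label{prop:sharp}
Suppose that $\ell=\infty$, $d\geq2$ and $m<de$. Then no $S_q(m,e)$-module $W$ represents a generator of $\PP^d_{q,e}$.
\end{proposition}

\begin{proof}
Let $L(\nu)$ be the simple module of highest weight $\nu$, and let $c(\nu)$ be the sum of the contents of the nodes of $\nu$. The full twist in $\cH_r$ acts by $q^{2c(\nu)}$ on each copy of $L(\nu)$ in $V^{\tn r}$. So the full twist in $\cB_d$ acts on a copy of $L(\nu)$ in $L(\lambda^1)\tn\cdots\tn L(\lambda^d)$ by $q^{2a}$, where $a=c(\nu)-\sum_i c(\lambda^i)$.

Tensor product multiplicities are the classical ones. Hence $a$ is an eigenvalue, on the complex Specht module of shape $\nu$, of the sum of the $N=e^2\binom d2$ transpositions in $\fS_{de}$ that lie outside $(\fS_e)^d$. These act as unitary involutions, so $a=-N$ only if some nonzero vector is negated by all of them. They generate $\fS_{de}$, so this forces $\nu=(1^{de})$, which has more than $m$ rows.

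Thus $q^{-2N}$ is not an eigenvalue of the full twist on $W^{\tn d}$. It is an eigenvalue on $(\bigwedge_q^e(de))^{\tn d}$. So some $Z\in\cI^d_{q,e}$ is not a summand of $W^{\tn d}$, and the functor represented by $W$ has no nonzero map to $S_Z$.
\end{proof}

\section{The double braiding}\label{sec:double}

In this section we assume $q^2\neq1$. For a polynomial comodule $M$ we set
$$
\partial M=\mathrm{Im}(X_{M,V^*}-1)\subset M\tn V^*.
$$
We use the duality maps $\ev:V^*\tn V\to\kk$ and $\coev:\kk\to V\tn V^*$, and the resulting adjunction $\Hom(P\tn V,M)\cong\Hom(P,M\tn V^*)$ of comodules.

\begin{lemma}\label{lem:polynomial}
The comodule $\partial M$ is polynomial.
\end{lemma}

\begin{proof}
The operation $g\mapsto(\ev\tn1\tn1)(1\tn g\tn1)(1\tn1\tn\coev)$ takes $R^{-1}$, $R$ and $1$ to $R_{V^*,V}$, $R_{V,V^*}^{-1}$ and $\coev\circ\ev$, respectively. The Hecke relation therefore gives
$$
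X_{V,V^*}-1=-(q-q^{-1})\,\coev\circ\ev\circ R_{V,V^*}.
$$
So $\partial V$ is the trivial comodule. By the hexagon axioms,
$$
X_{M\tn N,V^*}-1=(1\tn R_{V^*,N})\big((X_{M,V^*}-1)\tn1\big)(1\tn R_{N,V^*})+1\tn(X_{N,V^*}-1).
$$
Hence $\partial(M\tn N)$ lies in the sum of $M\tn\partial N$ and a copy of $\partial M\tn N$. By induction the lemma holds for $V^{\tn r}$. The functor $\partial$ preserves direct sums, injections and surjections, so the lemma holds for all $M$.
\end{proof}

\begin{proposition}\label{prop:derivative}
Let $M$ be polynomial of degree $r$, where $1\leq r\leq n$. Then $\partial M$ is the largest polynomial subcomodule of $M\tn V^*$.
\end{proposition}

\begin{proof}
Let $N$ be the largest polynomial subcomodule. It contains $\partial M$ by Lemma \ref{lem:polynomial}. It has degree $r-1<n$, so each of its weights has a zero entry. By the symmetry of weight multiplicities, it suffices to prove $\dim(\partial M)_\gamma\geq\dim N_\gamma$ for the weights $\gamma$ of $N$ with $\gamma_1=0$.

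For such $\gamma$ we have $\Gamma_q^\gamma(n)\tn V=\Gamma_q^{(\gamma_2,\dots,\gamma_n,1)}(n)$. Theorem \ref{thm:HY} gives
$$
N_\gamma\cong\Hom(\Gamma_q^\gamma(n),M\tn V^*)\cong\Hom(\Gamma_q^\gamma(n)\tn V,M)\cong M_{(\gamma_2,\dots,\gamma_n,1)}.
$$
So $\dim N_\gamma=\dim M_{\gamma+\epsilon_1}$.

Now let $x\in M_{\gamma+\epsilon_1}$. The vector $b_1^*$ has the lowest weight $-\epsilon_1$ of $V^*$, so (\ref{eq:triangular}) gives $R_{M,V^*}(x\tn b_1^*)=q^{-1}b_1^*\tn x$. Applying (\ref{eq:triangular}) again, we get
$$
(X_{M,V^*}-1)(x\tn b_1^*)\in(q^{-2}-1)\,x\tn b_1^*+\sum_{i>1}M\tn b_i^*.
$$
Since $q^2\neq1$, this embeds $M_{\gamma+\epsilon_1}$ in $(\partial M)_\gamma$.
\end{proof}

For a comodule $P$, consider the automorphisms
$$
Y_1=X_{P,V}\tn1,\qquad Y_2=X_{P\tn V,V}
$$
of $P\tn V\tn V$. They commute by naturality, and so they make $\Hom(P\tn V\tn V,M)$ a module over the polynomial ring $\kk[Y_1,Y_2]$.

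\begin{proposition}\label{prop:reduction}
Let $d\geq3$, $e\geq2$, $n=e+1$ and $U=\bigwedge_q^e(n)$. Let $(M_t)$ be a family of $S_q(n,e)$-modules such that the family of $\cB_d$-modules $(M_t\oplus U)^{\tn d}$ is additively finite. Then for any projective $S_q(n,e-2)$-module $P$, the family of $\kk[Y_1,Y_2]$-modules $\Hom(P\tn V\tn V,M_t)$ is additively finite.
\end{proposition}

\begin{proof}
Write $M=M_t$. By restriction to $\cB_3$ we may assume $d=3$. The commuting pure braids $T_1^2$ and $T_2T_1^2T_2$ preserve each of the eight summands of $(M\oplus U)^{\tn3}$. On $M\tn U\tn U$ they act as $X_{M,U}\tn1$ and $X_{M\tn U,U}$.

Recall that $U\cong V^*\tn D$. By (\ref{eq:triangular}), the braiding of $D$ with a comodule of degree $r$, in either order, is $q^r$ times the flip. So, up to nonzero scalars independent of $t$, our two operators are
$$
X_1=X_{M,V^*}\tn1,\qquad X_2=X_{M\tn V^*,V^*}
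$$
acting on $M\tn V^*\tn V^*$. Hence these $\kk[X_1,X_2]$-modules form an additively finite family.

Taking the image of $(X_2-1)(X_1-1)$ is an additive functor on $\kk[X_1,X_2]$-modules. By naturality of the double braiding it takes $M\tn V^*\tn V^*$ to $\partial\partial M$. Since $P$ is projective, $\Hom(P,\partial\partial M)\in\add(\partial\partial M)$ as a $\kk[X_1,X_2]$-module. So the family $\Hom(P,\partial\partial M)$ is additively finite. Two applications of Proposition \ref{prop:derivative} give
$$
\Hom(P,\partial\partial M)\cong\Hom(P\tn V,\partial M)\cong\Hom(P\tn V\tn V,M).
$$

It remains to compare the operators. The twists $\theta_V$ and $\theta_{V^*}$ are scalars, and we put $c=(\theta_V\theta_{V^*})^{-1}$. Let $g:P'\tn V\to M'$ be any comodule map, with adjoint $\tilde g:P'\to M'\tn V^*$. By (\ref{eq:twist}) and naturality,
$$
X_{M',V^*}\,\tilde g=\theta_{V^*}^{-1}(\theta_{M'}^{-1}\tn1)\,\tilde g\,\theta_{P'}.
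$$
This is adjoint to
$$
\theta_{V^*}^{-1}\theta_{M'}^{-1}\,g\,(\theta_{P'}\tn1)=\theta_{V^*}^{-1}\,g\,\theta_{P'\tn V}^{-1}(\theta_{P'}\tn1)=c\,g\,X_{P',V}^{-1}.
$$
Therefore $X_1$ and $X_2$ act on $\Hom(P\tn V\tn V,M)$ as $cY_2^{-1}$ and $cY_1^{-1}$. The proposition follows.
\end{proof}

\section{Triangles and one-parameter families}\label{sec:triangles}

In this section we assume $2\leq\ell<\infty$. Note that $\ell\neq0$ in $\kk$, since $\ell$ is the order of an element of $\kk^\times$. The rank $n$ is always at least as large as the degrees under discussion.

\subsection{Projective modules and their lifts}

We refer to \cite{Do,Ma} for the basic theory of $q$-Schur algebras. To match the usual conventions for Fock space we label modules by conjugate partitions. Thus $\Delta^\mu$, $L^\mu$ and $P^\mu$ denote the Weyl module of highest weight $\mu'$, its simple head and its projective cover. For example, $L^{(e)}=\bigwedge_q^e(n)$. The decomposition numbers $d_{\mu\lambda}=[\Delta^\mu:L^\lambda]$ do not depend on $n$. We have $d_{\lambda\lambda}=1$, and $d_{\mu\lambda}=0$ unless $\mu\trianglelefteq\lambda$ and $\mu,\lambda$ have the same $\ell$-core.

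To a projective module $P$ we attach a formal sum of partitions
$$
[P]=\sum_\mu\dim\Hom(P,\Delta^\mu)\,\ket\mu,\qquad\text{so that}\qquad[P^\lambda]=\sum_\mu d_{\mu\lambda}\ket\mu .
$$
The node $A$ in row $a$ and column $b$ has content $c(A)=b-a$. It is an $i$-node if $c(A)\equiv i\pmod\ell$. Let $f_i\ket\nu$ be the sum of the partitions obtained from $\nu$ by adding an $i$-node.

If $P$ is projective then so is $P\tn V$, because $\Gamma_q^\gamma(n)\tn V=\Gamma_q^{(\gamma,1)}(n)$. Let $f_iP\subset P\tn V$ be the generalized eigenspace of $X_{P,V}$ for the eigenvalue $q^{-2i}$. We describe these summands by a deformation. It is $q^2$ rather than $q$ that we deform, which matters in characteristic two.

Let $\sO=\kk[[h]]$, $K=\kk((h))$, $u=q^2(1+h)$ and $\hat V=V\tn\sO$. We lift $qR$ to the operator
$$
b_i\tn b_j\mapsto\begin{cases}
q\,b_j\tn b_i & i<j,\\
u\,b_i\tn b_i & i=j,\\
uq^{-1}\,b_j\tn b_i+(u-1)\,b_i\tn b_j & i>j.
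\end{cases}
$$
This defines an action on $\hat V^{\tn r}$ of the Hecke algebra $\hat\cH_r$ over $\sO$ with quadratic relation $(\hat T_i-u)(\hat T_i+1)=0$. The weight spaces are the usual permutation modules, so the commutant $\hat S$ is the Dipper--James algebra with parameter $u$. It is free over $\sO$, it reduces to $S_q(n,r)$ modulo $h$, and it is split semisimple over $K$.

Weyl modules and projective modules lift to lattices $\hat\Delta^\mu$ and $\hat P$ over $\hat S$. The coefficient of $\ket\mu$ in $[P]$ is the multiplicity of the simple module $\hat\Delta^\mu_K$ in $\hat P_K$.

Since $\hat S$ is a pure sublattice of $\End_\sO(\hat V^{\tn r})$, we can embed $\hat P$ as a pure sublattice in a sum of copies of $\hat V^{\tn r}$. Over $K$ it is the image of an idempotent matrix with entries in $\hat\cH_r\tn K$. The Jucys--Murphy element
$$
J_{r+1}=u^{-r}\,\hat T_r\cdots\hat T_1\hat T_1\cdots\hat T_r
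$$
commutes with $\hat\cH_r$, and so it preserves $\hat P\tn\hat V$. Its reduction modulo $h$ is $X_{P,V}$.

Over $K$ we have $\hat\Delta_K^\nu\tn\hat V_K=\bigoplus_A\hat\Delta_K^{\nu\cup A}$, where $A$ runs over the addable nodes of $\nu$. The element $J_{r+1}$ acts on the summand indexed by $A$ as $u^{-c(A)}$, the sign being due to our labelling. By Hensel's lemma, $f_iP$ lifts to the summand of $\hat P\tn\hat V$ on which the eigenvalues of $J_{r+1}$ are congruent to $q^{-2i}$. Consequently
\begin{equation}\label{eq:induction}
P\tn V=\bigoplus_{i\in\bZ/\ell}f_iP\qquad\text{and}\qquad[f_iP]=f_i[P].
\end{equation}

\subsection{Triangles}

Let $P$ be projective of degree $e-2$, and let $Q=f_jf_iP$. Suppose that $\mu$ has coefficient $1$ in $[Q]$. By (\ref{eq:induction}), there is exactly one way to obtain $\mu$ from a partition occurring in $[P]$ by adding an $i$-node $A$ and then a $j$-node $B$. We set
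$$
z(\mu)=(c(A),c(B))\in\bZ^2.
$$

\begin{definition}
A \textbf{triangle of degree $e$} consists of $P,i,j$ as above and three partitions $\mu^0,\mu^1,\mu^2$ of $e$, called its vertices, such that:
\begin{enumerate}
\item[(T1)] each vertex has coefficient $1$ in $[Q]$;
\item[(T2)] $Q$ has a summand $P^\lambda$ such that all three vertices occur in $[P^\lambda]$;
\item[(T3)] the determinant of the vectors $z(\mu^1)-z(\mu^0)$ and $z(\mu^2)-z(\mu^0)$ is nonzero in $\kk$.
\end{enumerate}
\end{definition}

These conditions involve only decomposition numbers, so they do not depend on $n$.

\begin{proposition}\label{prop:family}
Given a triangle of degree $e$, there are quotients $M_t$ of $Q$, for $t\in\kk$, such that the $\kk[Y_1,Y_2]$-modules $\Hom(Q,M_t)$ are indecomposable and pairwise non-isomorphic. Moreover, $\Hom(Q,M_t)$ is a summand of the $\kk[Y_1,Y_2]$-module $\Hom(P\tn V\tn V,M_t)$.
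\end{proposition}

\begin{proof}
The last statement holds because $Q$ is a simultaneous generalized eigenspace of $Y_1$ and $Y_2$.

Let $\hat E=\End(\hat Q)$ and $E=\hat E/h\hat E=\End(Q)$. For $s=0,1,2$ the lattice $\Hom(\hat Q,\hat\Delta^{\mu^s})$ has rank one by (T1). So $\hat E$ acts on it through a homomorphism of $\sO$-algebras $\chi_s:\hat E\to\sO$. The reduction of this lattice is the one-dimensional $E$-module $\Hom(Q,\Delta^{\mu^s})$. By (T2) it has the nonzero module $\Hom(Q,L^\lambda)$ as a subquotient. Hence $\chi_0,\chi_1,\chi_2$ all reduce to the same character $\chi:E\to\kk$.

For $s=1,2$ define
$$
\delta_s(a)=\frac{\chi_s(a)-\chi_0(a)}{h}\bmod h .
$$
This map vanishes on $h\hat E$, so it is a linear form on $E$. It satisfies
\begin{equation}\label{eq:derivation}
\delta_s(ab)=\delta_s(a)\chi(b)+\chi(a)\delta_s(b).
\end{equation}

The elements $J_{e-1},J_e$ of $\hat E$ lift $Y_1,Y_2$. If $z(\mu^s)=(x_s,y_s)$, then $\chi_s(J_{e-1})=u^{-x_s}$ and $\chi_s(J_e)=u^{-y_s}$. Since $x_s\equiv i$ and $y_s\equiv j$ modulo $\ell$, we obtain
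$$
\delta_s(Y_1)=-q^{-2i}(x_s-x_0),\qquad\delta_s(Y_2)=-q^{-2j}(y_s-y_0).
$$
By (T3), for each $t\in\kk$ there is a linear combination $\delta$ of $\delta_1$ and $\delta_2$ with $\delta(Y_1)=1$ and $\delta(Y_2)=t$. By (\ref{eq:derivation}), the map $\chi+\varepsilon\delta$ is a surjective algebra homomorphism $E\to\kk[\varepsilon]/(\varepsilon^2)$. Let $N_t$ be its target, regarded as a cyclic right $E$-module. On $N_t$ we have
$$
Y_1-q^{-2i}=\varepsilon,\qquad Y_2-q^{-2j}=t\varepsilon .
$$
So the $N_t$ are indecomposable and pairwise non-isomorphic over $\kk[Y_1,Y_2]$.

Finally, $M_t=N_t\tn_EQ$ is a quotient of $Q$. Since $Q$ is projective, $\Hom(Q,M_t)\cong N_t$ as $E$-modules.
\end{proof}

\subsection{Existence of triangles}

We first show how to raise the degree of a triangle.

\begin{lemma}\label{lem:column}
Suppose there is a triangle of degree $e$, with residues $i,j$, whose vertices have at most $m$ rows. Then there is a triangle of degree $e+m$ with residues $i+1,j+1$.
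\end{lemma}

\begin{proof}
If $\mu$ has at most $m$ rows, let $\mu^+$ be obtained from $\mu$ by adding a first column of length $m$. James's removal theorem (\cite{J}, \cite[4.2(9)]{Do}) states that $d_{\mu^+\lambda^+}=d_{\mu\lambda}$. Define $\iota\ket\mu=\ket{\mu^+}$ if $\mu$ has at most $m$ rows, and $\iota\ket\mu=0$ otherwise. For a projective module $P$, let $P^+$ be obtained by replacing each summand $P^\nu$ by $P^{\nu^+}$ if $\nu$ has at most $m$ rows, and by zero otherwise.

Write $\equiv$ for congruence modulo the span of the partitions with more than $m$ rows. This span is stable under every $f_i$. A partition occurring in $[P^\nu]$ has at least as many rows as $\nu$, so the removal theorem gives $[P^+]\equiv\iota[P]$. Moving a node one column to the right raises its content by one, so $f_{i+1}\iota\equiv\iota f_i$. Therefore $Q'=f_{j+1}f_{i+1}P^+$ satisfies
$$
[Q']\equiv\iota[Q]\equiv[Q^+].
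$$
The classes $[P^\nu]$, for $\nu$ with at most $m$ rows, are linearly independent modulo our span, and the other classes $[P^\nu]$ lie in it. Hence $Q^+$ is a summand of $Q'$.

It follows that the partitions $(\mu^s)^+$ satisfy (T1) for $Q'$. They satisfy (T2) with the summand $P^{\lambda^+}$, since $\lambda\trianglerighteq\mu^0$ has at most $m$ rows. Each point $z(\mu^s)$ is translated by $(1,1)$, so (T3) holds too.
\end{proof}

To verify (T2) in low degrees we use the deformed Fock space. Put
$$
F_i\ket\nu=\sum_Av^{N(\nu,A)}\ket{\nu\cup A},
$$
where $A$ runs over the addable $i$-nodes of $\nu$. Here $N(\nu,A)$ is the number of addable $i$-nodes of $\nu$ in rows above $A$, minus the number of removable ones.

\begin{lemma}\label{lem:Fock}
Let $\kappa$ be an $\ell$-core or a single column. Suppose that
$$
F_{i_s}\cdots F_{i_1}\ket\kappa\in\ket\lambda+\sum_\mu v\bZ[v]\,\ket\mu
$$
for some $\lambda$. Then $f_{i_s}\cdots f_{i_1}P^\kappa$ is indecomposable, and its class is the value of this vector at $v=1$.
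\end{lemma}

\begin{proof}
No other partition of the same size and with the same core is dominated by $\kappa$. Hence $[P^\kappa]=\ket\kappa$, and the class is as stated by (\ref{eq:induction}).

For the same reason $\ket\kappa$ is fixed by the bar involution of Leclerc and Thibon, which commutes with the $F_i$ \cite[Theorems 3.2 and 3.3]{LT}. Our vector is thus bar-invariant and congruent to $\ket\lambda$ modulo $v$. These properties characterize the canonical basis vector $G(\lambda)$ \cite[Theorem 4.1]{LT}.

By the theorem of Varagnolo and Vasserot \cite{VV}, the value of $G(\lambda)$ at $v=1$ is the class $[P^\lambda_{\mathbb{C}}]$, formed over $\mathbb{C}$ with $q^2$ a primitive $\ell$-th root of unity. By the existence of James's adjustment matrix (\cite{J}, \cite[Chapter 6]{Ma}), the class of every projective module over $\kk$ is a non-negative integral combination of the classes $[P^\nu_{\mathbb{C}}]$. These are linearly independent, so a projective module of class $[P^\lambda_{\mathbb{C}}]$ is indecomposable.
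\end{proof}

\begin{proposition}\label{prop:existence}
For every $e\geq2\ell$ there is a triangle of degree $e$ with $i\not\equiv j\pmod\ell$.
\end{proposition}

\begin{proof}
We construct triangles of degrees $2\ell$, $2\ell+1$ and $2\ell+2$, such that in degree $2\ell$ the vertices have at most three rows. Lemma \ref{lem:column} then gives every degree $e\geq2\ell+3$.

In each case we specify $\kappa$ and a sequence $i_1,\dots,i_s$ as in Lemma \ref{lem:Fock}. We take $P=f_{i_{s-2}}\cdots f_{i_1}P^\kappa$ and $(i,j)=(i_{s-1},i_s)$. Then $Q$ is indecomposable, so (T2) follows from (T1).

Suppose first that $e=2\ell+r$ with $0\leq r\leq\ell-3$. Take the $\ell$-core $\kappa=(\ell+r-1,r)$ and the sequence
$$
r-1,\ r,\ \dots,\ \ell-3,\qquad\text{followed by}\qquad r-1,\ -2 .
$$
The first node can be added to either of the first two rows. The residues $r,\dots,\ell-3$ differ from $r-1$ and from $-2$, so the corresponding nodes must follow in the same row. This gives $\ket{2\ell-2,r}+v\ket{\ell+r-1,\ell-1}$. Applying $F_{r-1}$ gives $\ket{2\ell-2,r+1}+v\ket{\ell+r,\ell-1}$. Applying $F_{-2}$ then gives
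$$
\ket{2\ell-1,r+1}+v\ket{2\ell-2,r+1,1}+v\ket{\ell+r,\ell}+v^2\ket{\ell+r,\ell-1,1}.
$$
We take the last three partitions as vertices. Their points $z$ are
$$
(r-1,-2),\qquad(\ell+r-1,\ell-2),\qquad(\ell+r-1,-2).
$$
The determinant in (T3) is $\pm\ell^2$, which is nonzero in $\kk$.

Six pairs $(\ell,e)$ with $2\ell\leq e\leq2\ell+2$ remain, and they are listed in the table below. Residues are given in the order in which they are applied. The first line of each entry shows $F_{i_s}\cdots F_{i_1}\ket\kappa$, and the second shows the vertices with their points $z$. The last column is the absolute value of the determinant in (T3).

\begin{center}
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{ccclc}
\hline\hline
$(\ell,e)$ & $\kappa$ & residues & vector and vertices & $|\det|$\\
\hline
$(2,4)$ & $1$ & $1,0,1$ & $\ket{4}+v\ket{31}+v\ket{211}+v^2\ket{1^4}$ & $16$\\
&&& $4\mapsto(2,3),\quad 31\mapsto(2,-1),\quad 211\mapsto(-2,1)$ &\\
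\hline
$(2,5)$ & $1^3$ & $1,0$ & $\ket{311}+v\ket{221}+v\ket{1^5}$ & $8$\\
&&& $311\mapsto(1,2),\quad 221\mapsto(1,0),\quad 1^5\mapsto(-3,-4)$ &\\
\hline
$(2,6)$ & $1^3$ & $1,0,1$ & $\ket{411}+v\ket{31^3}+v\ket{222}+v^2\ket{2211}+v\ket{21^4}+v^2\ket{1^6}$ & $4$\\
&&& $31^3\mapsto(2,-3),\quad 222\mapsto(0,-1),\quad 2211\mapsto(0,-3)$ &\\
\hline
$(3,7)$ & $2$ & $2,0,1,2,0$ & $\ket{7}+v\ket{52}+v\ket{421}+v\ket{3211}+v^2\ket{2221}$ & $9$\\
&&& $52\mapsto(-1,0),\quad 421\mapsto(2,3),\quad 2221\mapsto(-1,-3)$ &\\
\hline
$(3,8)$ & $311$ & $0,2,0$ & $\ket{422}+v\ket{3221}+v\ket{41^4}+v^2\ket{321^3}$ & $9$\\
&&& $422\mapsto(-1,3),\quad 41^4\mapsto(-4,3),\quad 321^3\mapsto(-4,0)$ &\\
\hline
$(4,10)$ & $422$ & $1,0$ & $\ket{532}+v\ket{433}+v\ket{5221}+v^2\ket{42211}$ & $16$\\
&&& $532\mapsto(1,4),\quad 433\mapsto(1,0),\quad 5221\mapsto(-3,4)$ &\\
\hline
\end{tabular}
\end{center}

Each vector satisfies the hypothesis of Lemma \ref{lem:Fock}. Each determinant is, up to sign, a power of $\ell$, and so is nonzero in $\kk$. In all cases the last two residues are distinct, and in degree $2\ell$ the vertices have at most three rows.
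\end{proof}

\section{The range of representability}\label{sec:range}

We return to an arbitrary field $\kk$ and an arbitrary $q\in\kk^\times$.

\begin{theorem}\label{thm:main}
Let $d,e\geq1$ and $m\geq de$. The following are equivalent.
\begin{enumerate}
\item We have $d\leq2$, or $q^2=1$, or $e<2\ell$.
\item There is an $S_q(m,e)$-module $W$ such that $M\mapsto\Hom_{\cB_d}(W^{\tn d},M^{\tn d})$ is a projective generator of $\PP^d_{q,e}$, and evaluation at $W$ is an equivalence
$$
\PP^d_{q,e}\cong\Mod{\End_{\cB_d}(W^{\tn d})}.
$$
\item The category $\PP^d_{q,e}$ has a generator, that is, an object $H$ such that $\Hom(H,-)$ is faithful.
\item The category $\PP^d_{q,e}$ has finitely many simple objects up to isomorphism.
\end{enumerate}
If $e<2\ell$, one may take $W=G(m)^{\oplus d}$, where $G$ is the direct sum of the indecomposable objects of $\PP_q^e$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:Auslander}, condition (4) says that $\cI=\cI^d_{q,e}$ is finite. So the implication (1)$\Rightarrow$(4) and the last statement follow from Proposition \ref{prop:positive}. By Lemma \ref{lem:stable}(1), each $Z\in\cI$ is a summand of $M_Z^{\tn d}$ for some $S_q(m,e)$-module $M_Z$. If $\cI$ is finite, then $W=\bigoplus_ZM_Z$ satisfies (2) by Lemma \ref{lem:Auslander}. Clearly (2) implies (3).

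\emph{(3)$\Rightarrow$(4).} Let $C$ be an injective cogenerator of $\Mod{S_q(m,e)}$, and put $N=C^{\oplus d}$. Each $M_Z$ embeds in some $C^{\oplus s}$, so $Z$ embeds in $(C^{\oplus s})^{\tn d}$. By Lemma \ref{lem:stable}(2) we get $\Hom_{\cB_d}(Z,N^{\tn d})\neq0$ for every $Z\in\cI$.

Let $Z_1,\dots,Z_r\in\cI$ be distinct. Since $H$ is a generator, there are maps $H\to\Gamma^{Z_a}$ whose composites to $S_{Z_a}$ are nonzero. These simple objects are distinct, so $H\to\bigoplus_aS_{Z_a}$ is surjective. The kernel of $\bigoplus_a\Gamma^{Z_a}\to\bigoplus_aS_{Z_a}$ is a finite sum of superfluous subobjects, by Lemma \ref{lem:Auslander}(1). Hence $H\to\bigoplus_a\Gamma^{Z_a}$ is surjective as well. Evaluating at the pair $N$ gives $r\leq\dim H(N)$, so $\cI$ is finite.

\emph{(4)$\Rightarrow$(1).} Suppose that (1) fails, so that $d\geq3$, $2\leq\ell<\infty$ and $e\geq2\ell$. Assume first that $\kk$ is infinite, and let $n=e+1$. Propositions \ref{prop:existence} and \ref{prop:family} provide a projective module $P$ and modules $M_t$, $t\in\kk$, such that the family $\Hom(P\tn V\tn V,M_t)$ is not additively finite. By Proposition \ref{prop:reduction}, neither is the family $(M_t\oplus U)^{\tn d}$. So $\cI$ is infinite.

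Now let $\kk$ be finite. An $e$-Hecke pair $M'$ over $\bar\kk$ has a form over a finite extension of $\kk$, and this extension is separable. Let $M$ be that form, regarded as a module over $\kk$. Then $M'$ is a summand of $M\tn_\kk\bar\kk$, and so $(M')^{\tn d}$ is a summand of $M^{\tn d}\tn_\kk\bar\kk$. If $\cI$ were finite over $\kk$ it would therefore be finite over $\bar\kk$, which we have just excluded.
\end{proof}

We record two corollaries. The first concerns the smaller categories $\PP^{\circ,d}_{q,e}$. For these the size of the field plays a role.

\begin{corollary}\label{cor:circ}
The category $\PP^{\circ,d}_{q,e}$ is equivalent to the module category of a finite dimensional algebra if and only if (\ref{eq:range}) holds or $\kk$ is finite.
\end{corollary}

\begin{proof}
We use the criterion of Lemma \ref{lem:Auslander}. If (\ref{eq:range}) holds, Proposition \ref{prop:positive} applies. Any submodule of $V_n^{\tn e}$ is the value at $n$ of the subfunctor of $\bigotimes^e$ that it generates. So every pair under consideration is a value of a subquotient of $\bigotimes^e$. If $\kk$ is finite there are finitely many such subquotients by Theorem \ref{thm:HY}, and Lemma \ref{lem:stable}(1) applies.

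Suppose that $\kk$ is infinite and (\ref{eq:range}) fails. It suffices to show that the modules $M_t\oplus U$ in the proof of Theorem \ref{thm:main} can be chosen to be subquotients of $V^{\tn e}$. Take a triangle with $i\not\equiv j$. We may replace $P$ by an indecomposable summand $P^\nu$ for which $f_jf_iP^\nu$ has the summand $P^\lambda$ of (T2). Then $P$ is a summand of $\Gamma_q^{\nu'}(n)\subset V^{\tn(e-2)}$. So $M_t$ is a subquotient of the term $(a,b)=(i,j)$ in
$$
V^{\tn e}=\bigoplus_{a,b\in\bZ/\ell}f_bf_aV^{\tn(e-2)}.
$$
We claim that $U=L^{(e)}$ is a composition factor of a different term.

If $e\equiv-1\pmod\ell$, put $\mu=(e-\ell,\ell-1,1)$. Otherwise put $\mu=(e-s,s)$, where $0<s<\ell$ and $s\equiv e+1\pmod\ell$. Every part of $\mu$ but the last is congruent to $-1$, and every part but the first is less than $\ell$. By \cite[Theorem 3.3]{Ly}, the Specht module of such a shape contains the trivial $\cH_e$-module. By the Schur functor this gives $d_{\mu,(e)}\neq0$.

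Since $\mu$ is not a rectangle, it has two removable nodes, say of residues $a$ and $b$. So $\mu$ occurs in the classes of both the terms $(a,b)$ and $(b,a)$, and both have $U$ as a composition factor. As $i\not\equiv j$, at least one of them is not the term $(i,j)$. This proves the claim.
\end{proof}

The second corollary concerns quantum plethysm. In \cite[\S8]{HY}, Hong and Yacobi ask for a class of Yang--Baxter spaces which contains the $V_n$ and is stable under quantum polynomial functors. At a root of unity, any class containing all the values $F(n)$ is too large for their representability theorem.

\begin{corollary}
Suppose that $2\leq\ell<\infty$ and $d\geq3$. Let $\cC$ be any class of Yang--Baxter spaces which contains $F(n)$ for all $F\in\PP_q^{2\ell}$ and all $n$. Then $\PP^d(\cC)$ has infinitely many simple objects. In particular it is not equivalent to the module category of a finite dimensional algebra.
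\end{corollary}

\begin{proof}
The set $\cI^d(\cC)$ contains $\cI^d_{q,2\ell}$, which is infinite by Theorem \ref{thm:main}. Now apply Lemma \ref{lem:Auslander}.
\end{proof}

The obstruction comes only from admitting infinitely many inner functors at once. Fix $G\in\PP_q^e$, and let $\cC$ consist of the values $F(n)$ with $F\in\add(G)$. By Lemmas \ref{lem:stable} and \ref{lem:Auslander}, the pair $G(de)^{\oplus d}$ represents a projective generator of $\PP^d(\cC)$, for all $q$, $d$ and $e$. So any single plethysm can still be studied over a finite dimensional Schur algebra.

\end{document}
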